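# Hopfion crystals from four-wave interference in a pseudospin Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that four freely expanding pieces of a two-component Bose-Einstein condensate can interfere to form a three-dimensional crystal with Hopf invariant ±1 per cell. Four is the minimum number of pieces, and their relative phases only translate the crystal. We determine the charge of every four-wave pattern, finding that it is nonzero exactly when the populations lie inside an explicit ellipsoid. For widely separated pieces, we prove that the crystal forms under the coupled Gross-Pitaevskii equations, without assuming weak interactions. One additional trapping well converts the known three-wave lattice of half-quantum vortices into such a crystal.

---

Three-dimensional topological textures occur in field theories [1], in chiral magnets [2], and in polarized light [3]. Multicomponent Bose-Einstein condensates (BECs) also support them [4], and isolated examples have been created with magnetic fields [5]. Ordered arrays have been predicted in condensates with synthetic spin-orbit coupling [6].

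Interference offers a simpler route to a lattice. Ruben, Morgan, and Paganin [7], building on a scalar theory [8], used simulations and a linear model to show that three pieces of a pseudospin-½ BEC expand into a lattice of half-quantum vortices (HQVs) and spin-2 textures. Mawson, Ruben, and Simula extended the scheme to spinor condensates with more components [9]. These lattices are planar, and their analytical description neglects interactions. Planarity is a real restriction: by Stokes' theorem, a periodic planar pseudospinor without density zeros has no net skyrmion number per cell (compare Ref. [10]).

In this Letter we show that a fourth piece, placed out of the plane, gives a *hopfion crystal*, meaning a periodic spin texture with a nonzero Hopf invariant per primitive cell. We classify all four-wave patterns in closed form. We then derive the pattern from the nonlinear equations of motion, with a pointwise error bound that preserves its topology.

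The earlier plane-wave constructions of hopfion crystals known to us use more waves, with prescribed relative phases. The spinor of Moore, Ran, and Wen [11], developed into real-space crystals by Hou *et al.* [12], contains seven waves, or six at one parameter value. Optical space-time crystals use 17 emitters [13], or a ring of four or six around a central emitter [14], each at two wavelengths. Four-wave interference has been studied for the vortex lines of a scalar field [15] and for point defects of optical spin density [16]. We have not found its Hopf invariant in the literature. The reduction to four waves matters for matter waves, because separately prepared condensates have random relative phases [17]. Four is both the smallest number that can give a charged crystal and the largest for which a translation can absorb arbitrary phases.

In the following, we specify the model, compute the charge of the ideal pattern, and apply the result to the arrangement of Ref. [7]. We then treat the interactions and relate the lattice to the source geometry.

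We set $\hbar=m=1$. After release, the pseudospinor $\Psi=(\Psi_1,\Psi_2)$ obeys the three-dimensional Gross-Pitaevskii equations

$$
i\partial_t\Psi=-\tfrac12\nabla^2\Psi+G(\Psi),\qquad 
G_\alpha(\Psi)=\sum_{\beta=1,2}U_{\alpha\beta}|\Psi_\beta|^2\Psi_\alpha , \tag{1}
$$

with symmetric, repulsive couplings $U_{\alpha\beta}\ge0$. The initial state is

$$
\Psi(0,\mathbf x)=\sum_{j=0}^3 e^{i\varphi_j}\psi_j(\mathbf x-\mathbf r_j). \tag{2}
$$

The spinor profiles $\psi_j$ are smooth and rapidly decreasing (Schwartz functions), the phases $\varphi_j$ are arbitrary, and $d$ denotes the least distance between the centers $\mathbf r_j$.

We show below that the expanded cloud is locally approximated, up to a common factor, by

$$
F(\mathbf x)=\sum_{j=0}^3\chi_je^{i\theta_j},\qquad 
\theta_j=\varphi_j+\frac{|\mathbf r_j|^2-2\mathbf x\cdot\mathbf r_j}{2t}, \tag{3}
$$

with constant spinors $\chi_j$. Let $N_j=|\chi_j|^2$ be their populations and $\mathbf n_j$ their Bloch vectors. The handedness of the two tetrahedra, one in space and one on the Bloch sphere, is measured by

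$$
\Omega_r=\det(\mathbf r_1-\mathbf r_0,\mathbf r_2-\mathbf r_0,\mathbf r_3-\mathbf r_0),\qquad
\Omega_n=\det(\mathbf n_1-\mathbf n_0,\mathbf n_2-\mathbf n_0,\mathbf n_3-\mathbf n_0).
$$

We assume $\Omega_r\neq0$. The three angles $\theta_j-\theta_0$ are then coordinates on space, and $e^{-i\theta_0}F$ is periodic in each. Changing the $\varphi_j$ shifts these coordinates, so it only translates the pattern.

If $F$ has no zeros, put $\zeta=e^{-i\theta_0}F/|F|$ and $\mathbf A=\operatorname{Im}\zeta^\dagger\nabla\zeta$. The Hopf invariant of the Bloch-vector field is Whitehead's integral [18],

$$
Q=\frac1{4\pi^2}\int_{\rm cell}\mathbf A\cdot\nabla\times\mathbf A\;d^3x. \tag{4}
$$

It equals the degree of $\zeta$ as a map from the cell to the sphere $S^3$, which is also called the three-dimensional skyrmion number. With three or fewer waves, $\zeta$ depends on at most two angles and the integrand vanishes identically. At least four waves are therefore needed.

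Define $c_{ij}=(1-\mathbf n_i\cdot\mathbf n_j)/2$ and

$$
\Delta=\sum_{i<j}N_iN_j\,c_{ij}\,(c_{ik}c_{jl}+c_{il}c_{jk}-c_{ij}c_{kl})-\sum_iN_i^2\,c_{ij}c_{ik}c_{il}, \tag{5}
$$

where $\{i,j,k,l\}=\{0,1,2,3\}$ in each term. Our first result is the following classification.

*Let all $N_j>0$. If $\Omega_n\ne0$, then $F$ has a zero exactly when $\Delta=0$, and otherwise*

$$
Q=\begin{cases}\operatorname{sgn}(\Omega_r\Omega_n),&\Delta>0,\\[2pt] 0,&\Delta<0.\end{cases} \tag{6}
$$

*If $\Omega_n=0$ and $F$ has no zeros, then $Q=0$.*

To prove this, first take $\Omega_n\neq0$, so that the Bloch vectors are distinct. A global spin rotation changes none of $Q$, $\Delta$, and $\Omega_n$. We may therefore write

$$
\chi_3=(\sqrt{N_3},0),\qquad \chi_j=q_j(\xi_j,1)\quad(j=0,1,2),
$$

with $q_j\ne0$. Stereographic projection gives

$$
\mathbf n_j-\mathbf n_3=2c_{j3}(\operatorname{Re}\xi_j,-\operatorname{Im}\xi_j,-1),\qquad c_{j3}=(1+|\xi_j|^2)^{-1}.
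$$

With $\tau_j=\xi_j-\xi_0$ and $\sigma=\operatorname{Im}\bar\tau_1\tau_2$, it follows that

$$
y_j\equiv|q_j|^2=N_jc_{j3},\qquad 
T_{ij}\equiv|\xi_i-\xi_j|^2=\frac{c_{ij}}{c_{i3}c_{j3}},\qquad 
\Omega_n=-8c_{03}c_{13}c_{23}\,\sigma. \tag{7}
$$

Set $\theta_0=0$ and $b_j=q_je^{i\theta_j}$. The second component, $F_2=b_0+b_1+b_2$, is a three-wave pattern of the kind studied in Ref. [8]. It vanishes when the $b_j$ close into a triangle. This is governed by Heron's expression

$$
h=2(y_0y_1+y_1y_2+y_2y_0)-y_0^2-y_1^2-y_2^2 .
$$

For $h>0$ there are two mirror-image triangles, with

$$
2\operatorname{Re}\bar b_1b_2=y_0-y_1-y_2,\qquad 2\operatorname{Im}\bar b_1b_2=\pm\sqrt h .
$$

Each fixes $(\theta_1,\theta_2)$ and gives a straight vortex line parametrized by $\theta_3$. The Jacobian $\partial(\operatorname{Re}F_2,\operatorname{Im}F_2)/\partial(\theta_1,\theta_2)$ equals $\operatorname{Im}\bar b_1b_2$, so the two lines have circulations $\pm1$.

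On these lines the first component traces a circle,

$$
F_1=P_\pm+\sqrt{N_3}\,e^{i\theta_3},\qquad P_\pm=\tau_1b_1+\tau_2b_2 .
$$

Squaring $P_\pm$ gives

$$
|P_\pm|^2=M\mp\sigma\sqrt h,\qquad 
M=\tfrac12\sum_{\rm cyclic}y_0\,(T_{01}+T_{02}-T_{12}), \tag{8}
$$

where the sum runs over cyclic permutations of $0,1,2$. The phase of $F_1$ winds $W_\pm=1$ times along a line if $N_3>|P_\pm|^2$, and $W_\pm=0$ times if $N_3<|P_\pm|^2$. Equality produces a zero of $F$.

All preimages of a point $(e^{i\alpha},0)\in S^3$ lie on the two lines. For generic $\alpha$, each counts with the sign of the circulation times the sign of $\partial\arg F_1/\partial\theta_3$. The degree in the coordinates $(\theta_1,\theta_2,\theta_3)$ is thus $W_+-W_-$.

Now define, for any sign of $h$,

$$
D=\sigma^2h-(N_3-M)^2. \tag{9}
$$

For $h>0$, Eq. (8) gives $D=-(N_3-|P_+|^2)(N_3-|P_-|^2)$. The degree is therefore $\operatorname{sgn}\sigma$ if $D>0$ and zero if $D<0$, while $F$ has a zero if $D=0$.

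For $h<0$, we have $D<0$ and $F_2$ never vanishes, so the degree is zero. For $h=0$, the two lines merge and $F$ has a zero exactly when $N_3=M$, that is, when $D=0$. Otherwise the degree is zero by continuity from $h<0$.

The map from $\mathbf x$ to the three angles has Jacobian $-\Omega_r/t^3$. Together with Eq. (7), this gives $Q=\operatorname{sgn}(\Omega_r\Omega_n)$ for $D>0$.

It remains to identify $D$. Using $4\sigma^2=4T_{01}T_{02}-(T_{01}+T_{02}-T_{12})^2$, its coefficients are

| Monomial | Coefficient in $D$ |
|---|---|
| $N_3^2$ | $-1$ |
| $N_3y_0$ | $T_{01}+T_{02}-T_{12}$ |
| $y_0^2$ | $-T_{01}T_{02}$ |
| $y_0y_1$ | $T_{01}(T_{02}+T_{12}-T_{01})$ |

and their cyclic permutations. Substituting Eq. (7) yields $\Delta=c_{03}c_{13}c_{23}D$, which proves Eq. (6).

Finally, if $\Omega_n=0$, the Bloch vectors lie on a circle. We can separate them slightly along the circle and then move one off it, to either side. If $F$ has no zeros, neither perturbation changes $Q$. By Eq. (6), $Q$ belongs to both $\{0,1\}$ and $\{0,-1\}$, so it vanishes. This completes the classification.

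The phase diagram has a simple shape. For fixed noncoplanar Bloch vectors, Eq. (9) is a quadratic form in the populations with one positive and three negative squares. One half of the cone $D>0$ lies in the positive orthant, since there $h>0$ forces all $y_j>0$, and $N_3>\min|P_\pm|^2\ge0$. The charged phase is therefore the interior of an ellipsoid in the tetrahedron of population fractions. The ellipsoid touches the face $N_3=0$, as seen by taking $b_1=\tau_2$ and $b_2=-\tau_1$. By the symmetry of Eq. (5), it touches every face. In algebraic geometry this boundary surface corresponds to the amoeba of a complex line [19]. If the Bloch vectors form a regular tetrahedron, all $c_{ij}=2/3$ and the criterion reduces to $3\sum N_j^2<(\sum N_j)^2$.

We next apply the classification to the experiment proposed in Ref. [7]. There, three identical pieces surround the axis of a Laguerre-Gauss beam, and a Raman pulse transfers part of each from state $|1\rangle$ to state $|2\rangle$. We add a fourth piece on the dark axis of the beam, displaced from the plane of the others. Treating the pulse as uniform across each piece, we have

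$$
\chi_j=(f,\;\omega^jg)\quad(j=0,1,2),\qquad \chi_3=(a,0),\qquad \omega=e^{2\pi i/3}. \tag{10}
$$

For $fga\neq0$, we find $\Omega_n>0$, $|P_+|=3|f|$, and $P_-=0$. Consequently,

$$
Q=\operatorname{sgn}\Omega_r\quad\text{for}\quad g\ne0,\quad 0<|a|<3|f|. \tag{11}
$$

After a $\pi/2$ pulse, any nonzero fourth population below $9/2$ times that of one original piece produces a hopfion crystal. Moving the fourth well to the other side of the plane reverses the charge. The lattice of Ref. [7], with $a=0$, is precisely the point where the ellipsoid touches a face.

For four equal populations, the motif is easily visualized. After absorbing constant phases, $F_1$ vanishes on a curve lying over the contour $|1+e^{i\theta_1}+e^{i\theta_2}|=\sqrt2$. This modulus has one maximum of height 3, saddles of height 1, and two zeros. The contour therefore bounds a disk about $(0,0)$, on which the phase is single valued, and the curve closes into a ring. The vortex lines of $F_2$ lie at $(0,0)$ and $(2\pi/3,-2\pi/3)$. Each cell thus contains a vortex ring in state $|1\rangle$ threaded once by a vortex line in state $|2\rangle$, which is the skyrmion structure of Ref. [4].

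Having classified the ideal patterns, we show that Eq. (1) produces them. Each piece may expand in a strongly nonlinear way, but widely separated pieces are dilute when they overlap. We use decay methods from nonlinear scattering theory [20,21]. A related superposition principle, for semiclassical wavepackets, is given in Ref. [22]. For topological conclusions we need a pointwise estimate that is uniform in time.

Fix reference couplings $U^0$, symmetric and repulsive but of any size, with nonlinearity $G^0$. One may take $U^0=U$. Let $u_j$ be the solution for a single piece, with couplings $U^0$ and initial profile $\psi_j$. Its asymptotic momentum amplitude is

$$
\Phi_j(\mathbf k)=\hat\psi_j(\mathbf k)-i\int_0^\infty e^{is|\mathbf k|^2/2}\,\widehat{G^0(u_j)}(s,\mathbf k)\,ds, \tag{12}
$$

where the hat denotes the unitary Fourier transform. Our second result is the following estimate.

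*For any $R>0$ there are constants $C$ and $\epsilon_0>0$, depending only on $R$, $U^0$, and the profiles, such that if*

$$
\epsilon\equiv d^{-1/4}+\max_{\alpha,\beta}|U_{\alpha\beta}-U^0_{\alpha\beta}|\le\epsilon_0,
$$

*then*

$$
\Bigl|(it)^{3/2}\Psi(t,\mathbf x)-\sum_je^{i\varphi_j+i|\mathbf x-\mathbf r_j|^2/2t}\,\Phi_j\Bigl(\frac{\mathbf x-\mathbf r_j}{t}\Bigr)\Bigr|\le C\epsilon \tag{13}
$$

*for all phases, all $t\ge d$, and all $\mathbf x$ with $\max_j|\mathbf x-\mathbf r_j|\le Rt$.*

Write $\langle t\rangle=1+t$, $S(t)=e^{it\nabla^2/2}$, and $\|\cdot\|_p$ for the $L^p$ norm. We use the free dispersive bounds

$$
\|S(t)v\|_4\le Ct^{-3/4}\|v\|_{4/3},\qquad \|S(t)v\|_\infty\le Ct^{-3/2}\|v\|_1 . \tag{14}
$$

We also use the standard facts that Eq. (1) has global, smooth, rapidly decreasing solutions, conserves norm and energy, and obeys the pseudoconformal law

$$
\frac{d}{dt}\Bigl[\tfrac12\|(\mathbf x+it\nabla)\Psi\|_2^2+t^2\mathcal E\Bigr]=-t\mathcal E,\qquad 
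\mathcal E=\tfrac12\sum_{\alpha,\beta}U_{\alpha\beta}\!\int|\Psi_\alpha|^2|\Psi_\beta|^2 . \tag{15}
$$

The scalar proofs [21] carry over because $\mathcal E$ is nonnegative, quartic, and phase invariant. The derivation of Eq. (13) has five steps.

(i) *Decay of one piece.* Equation (15) bounds $\|(\mathbf x+it\nabla)u_j\|_2=t\|\nabla(e^{-i|\mathbf x|^2/2t}u_j)\|_2$, and energy conservation bounds $\|\nabla u_j\|_2$. The Sobolev and Hölder inequalities then give

$$
\|u_j\|_2\le C,\quad \|u_j\|_4\le C\langle t\rangle^{-3/4},\quad 
\|u_j\|_6\le C\langle t\rangle^{-1},\quad \|\mathbf xu_j\|_2\le C\langle t\rangle . \tag{16}
$$

Hence $\|G^0(u_j)\|_1\le C\|u_j\|_2\|u_j\|_4^2\le C\langle t\rangle^{-3/2}$. The integral in Eq. (12) converges uniformly, so $\Phi_j$ is continuous. It also converges in $L^2$, by the $L^6$ bound. Since $\Phi_j$ is the limit of $e^{it|\mathbf k|^2/2}\hat u_j$, we have $\|\Phi_j\|_2=\|\psi_j\|_2$.

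(ii) *An integral inequality.* Suppose that a continuous function $Y\ge0$ satisfies, on some interval $[0,t_*]$,

$$
Y(t)\le\delta\langle t\rangle^{-3/4}+K\int_0^t(t-s)^{-3/4}\langle s\rangle^{-3/2}Y(s)\,ds. \tag{17}
$$

Then $Y\le C_K\delta\langle t\rangle^{-3/4}$, with $C_K$ independent of $t_*$. To see this, put $Z=\langle t\rangle^{3/4}Y$. The function $s\mapsto\langle t\rangle^{3/4}(t-s)^{-3/4}\langle s\rangle^{-1}$ is bounded in $L^{6/5}(0,t)$ uniformly in $t$, as follows by splitting the integral at $t/2$. Hölder's inequality gives

$$
Z(t)^6\le C\delta^6+C\int_0^t\langle s\rangle^{-15/2}Z(s)^6\,ds,
$$

and Gronwall's inequality proves the claim.

(iii) *Interaction between pieces.* Put $V_j=e^{i\varphi_j}u_j(t,\mathbf x-\mathbf r_j)$, $V=\sum V_j$, and $E=G(V)-\sum G^0(V_j)$. Pointwise,

$$
|E|\le C\sum_{i\ne j}|V_i|^2|V_j|+C\epsilon\sum_j|V_j|^3 .
$$

In each cross term, every point is at least $d/2$ from one of the two centers. By Eq. (16), the $L^2$ norm of $u_j$ outside radius $d/2$ is at most $C\min(1,\langle t\rangle/d)\le C(\langle t\rangle/d)^{1/4}$. Interpolation with $L^6$ bounds its $L^4$ norm there by $Cd^{-1/4}\langle t\rangle^{-1/2}$. Estimating the other two factors in $L^4$, we obtain

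$$
\|E\|_{4/3}\le C\epsilon\langle t\rangle^{-2},\qquad \|E\|_1\le C\epsilon\langle t\rangle^{-5/4}. \tag{18}
$$

The difference $w=\Psi-V$ vanishes initially and satisfies

$$
w(t)=-i\int_0^tS(t-s)H(s)\,ds,\qquad H=G(\Psi)-G(V)+E. \tag{19}
$$

As long as $\|w\|_4\le\langle t\rangle^{-3/4}$, we have $\|G(\Psi)-G(V)\|_{4/3}\le C\langle t\rangle^{-3/2}\|w\|_4$. Equations (14) and (18) then give Eq. (17) for $Y=\|w\|_4$, with $\delta=C\epsilon$. Thus $\|w\|_4\le C\epsilon\langle t\rangle^{-3/4}$. For small $\epsilon_0$ this strictly improves the assumed bound, so by continuity it holds for all time. In particular, $\|\Psi\|_4\le C\langle t\rangle^{-3/4}$, and

$$
\|H\|_1\le C(\|\Psi\|_2+\|V\|_2)(\|\Psi\|_4+\|V\|_4)\|w\|_4+\|E\|_1\le C\epsilon\langle t\rangle^{-5/4}. \tag{20}
$$

(iv) *Pointwise control.* Differentiate the integral form of Eq. (1). Its free term obeys $\|S(t)\nabla\Psi(0)\|_4\le C\langle t\rangle^{-3/4}$, independently of the centers, by translation invariance and the triangle inequality. Also, $\|\nabla G(\Psi)\|_{4/3}\le C\|\Psi\|_4^2\|\nabla\Psi\|_4$. Step (ii) therefore gives $\|\nabla\Psi\|_4\le C\langle t\rangle^{-3/4}$.

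It follows that $G(\Psi)$ and its gradient are $O(\langle t\rangle^{-9/4})$ in $L^{4/3}$. The embedding $W^{1,4}\subset L^\infty$ and Eq. (14) give, for $t\geq1$,

$$
\Bigl\|\int_{t/2}^tS(t-s)G(\Psi(s))\,ds\Bigr\|_\infty\le C\int_{t/2}^t(t-s)^{-3/4}\langle s\rangle^{-9/4}ds\le Ct^{-2}. \tag{21}
$$

The same argument applies to each $G^0(u_j)$. In Eq. (19), we use Eqs. (14) and (20) for $s<t/2$ and Eq. (21) for $s>t/2$. The result is

$$
t^{3/2}\|w(t)\|_\infty\le C(\epsilon+t^{-1/2}). \tag{22}
$$

(v) *Far field of one piece.* Completing the square in the free propagator gives

$$
(it)^{3/2}e^{-it|\mathbf k|^2/2}[S(t-s)v](t\mathbf k)
=\Bigl(\frac t{t-s}\Bigr)^{3/2}\frac{e^{is|\mathbf k|^2/2}}{(2\pi)^{3/2}}\int e^{-i\mathbf k\cdot\mathbf y+i|\mathbf y-s\mathbf k|^2/2(t-s)}\,v(\mathbf y)\,d^3y .
$$

Take $t\ge4$, $s\le\sqrt t$, and $|\mathbf k|\le R$. Since $|e^{i\alpha}-1|\le\sqrt{2|\alpha|}$, this expression differs from $e^{is|\mathbf k|^2/2}\hat v(\mathbf k)$ by at most

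$$
Ct^{-1/2}\bigl(\|\mathbf yv\|_1+\langle s\rangle\|v\|_1\bigr).
$$

For $v=\psi_j$ and $s=0$, the error is $O(t^{-1/2})$. For $v=G^0(u_j(s))$, Eq. (16) bounds the bracket by $C\langle s\rangle^{-1/2}$, so integration up to $\sqrt t$ gives an error $O(t^{-1/4})$. The interval $\sqrt t<s<t/2$ and the tail of Eq. (12) each contribute $O(t^{-1/4})$, by the $L^1$ bound in step (i). The interval $s>t/2$ contributes $O(t^{-1/2})$, by Eq. (21). Hence

$$
\bigl|(it)^{3/2}e^{-it|\mathbf k|^2/2}u_j(t,t\mathbf k)-\Phi_j(\mathbf k)\bigr|\le Ct^{-1/4}. \tag{23}
$$

Since $t^{-1/4}\le\epsilon$ for $t\ge d$, Eqs. (22) and (23) prove Eq. (13).

We can now transfer the topology to the interacting cloud. Keep the shape of the source tetrahedron fixed, with the origin at its center. Suppose that at some velocity $\mathbf k_0$ the spinors $\chi_j=\Phi_j(\mathbf k_0)$ have $\Omega_n\ne0$ and $\Delta>0$. Given $\eta>0$, continuity of the $\Phi_j$ and Eq. (13) provide a radius $\rho>0$ such that

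$$
\bigl|(it)^{3/2}e^{-i|\mathbf x|^2/2t}\Psi-F\bigr|<\eta\qquad\text{for}\quad|\mathbf x-t\mathbf k_0|<\rho t, \tag{24}
$$

whenever $\epsilon$ and $d/t$ are small enough. These thresholds do not depend on the phases.

Choose a regular value $\zeta_*$ of $\zeta$, and a cell, fixed in the angular coordinates, whose boundary avoids the preimages of $\zeta_*$. Remove the factor $e^{i\theta_0}$ from both fields in Eq. (24). For small $\eta$, the straight-line deformation between them creates no zero and carries no preimage of $\zeta_*$ across a cell boundary. The signed number of preimages is therefore unchanged. *Every cell in the ball carries degree $\operatorname{sgn}(\Omega_r\Omega_n)$, for every choice of phases and at all later times.* The ball contains a number of cells proportional to $d^3$.

For the preparation leading to Eq. (10), the hypothesis is simple for arbitrary repulsive couplings. Equation (1) is invariant under a phase change of either component, and an empty component stays empty. The amplitudes $\Phi_j(\mathbf k)$ thus retain the form of Eq. (10) exactly, with $f$, $g$, and $a$ now functions of $\mathbf k$. The crystal forms wherever they satisfy Eq. (11). This condition involves only the momentum distributions of pieces released one at a time.

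If all $U^0_{\alpha\beta}$ are equal and the four pieces have the same spatial profile, the hypothesis is automatic. Each piece keeps its spin state, so $|a|=\sqrt2|f|=\sqrt2|g|=|\Phi|$ for one scalar amplitude $\Phi(\mathbf k)$, and Eq. (11) holds wherever $\Phi\ne0$. Dividing Eq. (13) by $\Phi$ shows that the spin texture converges uniformly to a single perfect crystal on every compact set of such velocities. The cross terms in $|F|^2$ average to zero as $d\to\infty$, and $\|\Phi\|_2^2$ is the population of one piece. These sets can therefore contain any prescribed fraction, below one, of the atoms. This conclusion holds at every repulsive interaction strength, and the definition of $\epsilon$ extends it to sufficiently small differences between the couplings.

The lattice geometry follows from Eq. (3). With units restored, the reciprocal basis is $m(\mathbf r_j-\mathbf r_0)/\hbar t$, and the primitive cell has volume $(2\pi\hbar t/m)^3/|\Omega_r|$. A regular source tetrahedron of side $d$ gives a body-centered cubic crystal with cube edge $2\sqrt2\,\pi\hbar t/(md)$. For ${}^{87}$Rb with $d=15\,\mu$m and $t=50$ ms, this edge is about $22\,\mu$m. We have not evaluated the constants in Eq. (13), so these numbers indicate a length scale without certifying a particular experiment. The results concern mean-field free expansion and do not address stability after retrapping.

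In summary, four-wave interference turns the planar lattice textures of a pseudospin condensate into a crystal with unit Hopf invariant per cell. It does so with the fewest possible sources and without control of their relative phases. Equations (5) and (6) give the complete phase diagram, and Eq. (13) establishes the crystal for widely separated, interacting pieces. The classification uses only the form of Eq. (3), so it also applies to other two-component wave fields.

---

[1] T. H. R. Skyrme, Proc. R. Soc. A **260**, 127 (1961); L. Faddeev and A. J. Niemi, Nature **387**, 58 (1997).

[2] F. Zheng *et al.*, Nature **623**, 718 (2023).

[3] D. Sugic *et al.*, Nat. Commun. **12**, 6785 (2021).

[4] J. Ruostekoski and J. R. Anglin, Phys. Rev. Lett. **86**, 3934 (2001).

[5] D. S. Hall *et al.*, Nat. Phys. **12**, 478 (2016); W. Lee *et al.*, Sci. Adv. **4**, eaao3820 (2018).

[6] Y. Li, X. Zhou, and C. Wu, Phys. Rev. A **93**, 033628 (2016).

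[7] G. Ruben, M. J. Morgan, and D. M. Paganin, *Texture control in a pseudospin Bose-Einstein condensate*, arXiv:1005.4760.

[8] G. Ruben, D. M. Paganin, and M. J. Morgan, Phys. Rev. A **78**, 013631 (2008).

[9] T. Mawson, G. Ruben, and T. Simula, arXiv:1412.6186.

[10] D. Marco, I. Herrera, S. Brasselet, and M. A. Alonso, arXiv:2310.08964; ACS Photonics **11**, 2397 (2024).

[11] J. E. Moore, Y. Ran, and X.-G. Wen, Phys. Rev. Lett. **101**, 186805 (2008).

[12] W.-T. Hou, Z. Xiang, Y. Liu, and J. Zang, arXiv:2504.03981.

[13] W. Lin, N. Mata-Cervera, Y. Ota, Y. Shen, and S. Iwamoto, Phys. Rev. Lett. **135**, 083801 (2025).

[14] Y. Zhang, V. Dev, and Y. Shen, arXiv:2611.13476.

[15] K. O'Holleran, M. J. Padgett, and M. R. Dennis, Opt. Express **14**, 3039 (2006).

[16] H. Wang, C. C. Wojcik, and S. Fan, arXiv:2210.08694.

[17] M. R. Andrews *et al.*, Science **275**, 637 (1997).

[18] J. H. C. Whitehead, Proc. Natl. Acad. Sci. U.S.A. **33**, 117 (1947).

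[19] M. Nisse and F. Sottile, *Describing amoebas*, Pacific J. Math. **317**, 187 (2022).

[20] J.-E. Lin and W. A. Strauss, J. Funct. Anal. **30**, 245 (1978); J. Ginibre and G. Velo, J. Funct. Anal. **32**, 33 (1979).

[21] T. Cazenave, *Semilinear Schrödinger Equations*, Courant Lecture Notes Vol. 10 (American Mathematical Society, 2003).

[22] R. Carles, arXiv:1502.05652.
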